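\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}


\newtheorem{dummy}{anything}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{remark}[dummy]{Remark}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bd}{\partial}

\begin{document}

\title[A short proof of the recognition theorem]{A short proof of the recognition theorem for products of surfaces and simply connected $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
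Hambleton and Kreck determined when a closed smooth $6$-manifold is the product of a simply connected $4$-manifold and a surface. We give a simpler proof of their theorem, which needs neither the obstruction monoid of modified surgery nor the calculation of any spectral sequence differential. Characteristic numbers provide a bordism to the product, and the Whitney trick turns its middle level into a chain of $h$-cobordisms.
\end{abstract}

\maketitle

\section{Introduction}

The classification of closed simply connected $6$-manifolds is due to Wall \cite{wall-6}, Jupp \cite{jupp} and \v{Z}ubr \cite{zubr}. Much less is known for infinite fundamental groups, but Hambleton and Kreck \cite{HK} showed that the product of a simply connected $4$-manifold and a surface can be recognized from primary algebraic invariants. The purpose of this note is to simplify the proof of their theorem. We begin with its hypotheses.

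Let $N$ be a closed, connected, oriented smooth $6$-manifold, and let $F$ be a closed oriented surface of genus at least one (for $S^2$, see Remark \ref{rem:sphere}). We write $[F]\in H^2(F)$ for the orientation class. Coefficients are integral unless indicated.

\begin{condition}\label{c1}
An isomorphism $\alpha\colon\pi_1(N)\to\pi_1(F)$ is given.
\end{condition}

\begin{condition}\label{c2}
The group $\pi_1(N)$ acts trivially on $H_2(\widetilde N)=\pi_2(N)$.
\end{condition}

Let $u\colon N\to F$ be a based map inducing $\alpha$. The formula $\la u^*[F]\cup x\cup y,[N]\ra$ defines a symmetric bilinear form $I(N)$ on $H^2(N)/u^*H^2(F)$.

\begin{condition}\label{c3}
The form $I(N)$ is unimodular, and its signature is divisible by $16$ if $N$ is spin.
\end{condition}

Let $M$ be the closed, oriented, simply connected topological $4$-manifold with intersection form $I(N)$ and vanishing Kirby--Siebenmann invariant \cite{freedman}. Its stable tangent bundle reduces to a vector bundle, and this gives $M\times F$ its standard smooth structure \cite{KS}. Let $q_1$ and $q_2$ be the projections of $M\times F$ to its factors.

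\begin{condition}\label{c4}
An isomorphism of graded rings $\phi\colon H^*(M\times F)\to H^*(N)$ is given, such that
\begin{enumerate}
\item[(i)] $\phi$ preserves the orientation class in degree $6$;
\item[(ii)] $\phi\circ q_2^*=u^*$;
\item[(iii)] the mod $2$ reduction of $\phi$ takes $w_2(M\times F)$ to $w_2(N)$;
\item[(iv)] $\la\phi(x)\cup p_1(N),[N]\ra$ equals $3\sign(M)$ for $x=q_2^*[F]$, and is zero for $x\in q_1^*H^2(M)$.
\end{enumerate}
\end{condition}

\begin{thma}[Hambleton--Kreck]
If Conditions \textup{\ref{c1}--\ref{c4}} hold, then there is a diffeomorphism $f\colon N\to M\times F$, preserving orientations and base points, with $f_\#=\alpha$ and $f^*=\phi$.
\end{thma}

The proof in \cite{HK} has two main steps. First $N$ and $M\times F$ are shown to be bordant over their normal $2$-type. This takes a Mayer--Vietoris sequence, several twisted and untwisted spectral sequence calculations, and an induction through a series of Gysin sequences. Then the bordism is improved to an $s$-cobordism. This uses the obstruction theory of \cite{kreck} in the monoid $l_7$, a criterion for the obstruction to lie in $L_7$, and the realization of $L_7$ by closed manifolds.

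We keep the normal $2$-smoothings of \cite{HK} and replace both steps. For the first, the bordism group is torsion-free because it is built from $\Spinc$ bordism, so rational characteristic numbers suffice. For the second, we prove the following directly from a handle decomposition. It involves no normal structures.

\begin{thmb}
Let $W$ be a compact oriented smooth bordism between closed connected $6$-manifolds $N$ and $X$. Suppose that
\begin{enumerate}
\item[(i)] $W$ is connected, and $\pi_1(W)$ is the fundamental group of a closed oriented surface;
\item[(ii)] the inclusions of $N$ and $X$ induce isomorphisms on $\pi_1$ and $\pi_2$;
\item[(iii)] $\chi(N)=\chi(X)$ and $H_3(\widetilde X)=0$.
\end{enumerate}
Let $c\colon W\to P$ be a map to a connected space with $\pi_3(P)=0$. Then there is an orientation-preserving diffeomorphism $f\colon N\to X$ with $c|_X\circ f\simeq c|_N$.
\end{thmb}

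The point is that in dimension six a Kervaire invariant does not obstruct the embedding of $3$-spheres. Once it is ignored, the generators of $L_7$ of a surface group become products of elementary matrices. We use the same two facts about surface groups as \cite{HK}, namely the vanishing of the Whitehead group and Cappell's calculation of $L_7$. They are stated in Section \ref{sec:unitary}.

\begin{remark}
Several ingredients have precedents. Proving torsion-freeness one factor $\CP^\infty$ at a time is the strategy of \cite[\S3]{HK}, and the relation of $\Spinc$ bordism to the spin bordism of $\CP^\infty$ is classical \cite{stong}. The simply connected case of Theorem B goes back to Freedman \cite{freedman-taut} and Kreck \cite[Theorem D]{kreck}. The description of odd-dimensional surgery by pairs of Lagrangians is due to Novikov and Ranicki (see \cite{ranicki-intro}), and Crowley and Sixt \cite{CS} apply an extension of it to general cancellation problems. Discarding the constant term of the self-intersection number is part of Kreck's treatment of middle dimensions $3$ and $7$ in \cite{kreck}. Su and Yang \cite{SY} compare the resulting obstruction group with $L_7$ for finite cyclic groups; Proposition \ref{prop:generate} plays the corresponding role here.
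\end{remark}

\section{The normal $2$-smoothings}\label{sec:smoothings}

In this section and the next we assume Conditions \ref{c1}--\ref{c4}, and write $X=M\times F$ and $\pi=\pi_1(F)$. Choose a basis $x_1,\dots,x_r$ of $H^2(M)$ such that $w_2(M)$ is either zero or the reduction of $x_r$. Put
$$P=F\times(\CP^\infty)^r .$$
The map $q_2$ and the classes $q_1^*x_i$ define a map $c_X\colon X\to P$. The map $u$ and the classes $\phi(q_1^*x_i)$ define a map $c_N\colon N\to P$. The ring $H^*(P)$ is generated by the cohomology of its factors, so Condition \ref{c4}(ii) gives
\begin{equation}\label{eq:compatible}
c_N^*=\phi\circ c_X^* .
\end{equation}

\begin{lemma}\label{lem:connected}
The maps $c_X$ and $c_N$ induce isomorphisms on $\pi_1$ and $\pi_2$.
\end{lemma}

\begin{proof}
Both are isomorphisms on $\pi_1$ and on $H^2$, by construction and \eqref{eq:compatible}. All three spaces have torsion-free cohomology, so the maps are also isomorphisms on $H_2$. For $Y=X$, $N$ or $P$, the action of $\pi$ on $\pi_2(Y)$ is trivial. Since $H_3(\pi)=0$, Hopf's exact sequence reads
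$$0\to\pi_2(Y)\to H_2(Y)\to H_2(\pi)\to0,$$
and the five lemma applies.
\end{proof}

Let $\xi$ be the trivial line bundle over $P$ if $w_2(M)=0$, and the Hopf bundle of the last factor otherwise. Let
$$B=P\times B\Spin\longrightarrow BSO$$
be the fibration classifying the sum of $\xi$ and the universal bundle. By Condition \ref{c4}(iii), the class $w_2(\xi)$ pulls back to $w_2(X)$ and to $w_2(N)$. We may therefore choose lifts of the oriented stable normal bundles of $X$ and $N$ to $B$, with first components $c_X$ and $c_N$.

\section{The bordism classes}

We use the following coefficient groups \cite[Chapter XI]{stong}: the groups $\Omega_q^{\Spinc}$ for $q=0,\dots,6$ are $\bZ,0,\bZ,0,\bZ^2,0,\bZ^2$, while $\Omega_4^{\Spin}=\bZ$ and $\Omega_5^{\Spin}=\Omega_6^{\Spin}=0$.

\begin{lemma}\label{lem:torsionfree}
The group $\Omega_6(B)$ is torsion-free.
\end{lemma}

\begin{proof}
Put $P_s=F\times(\CP^\infty)^s$. For $n\le6$ the group $\Omega_n^{\Spinc}(P_s)$ is torsion-free. Indeed, the $E^2$-term of its Atiyah--Hirzebruch spectral sequence is torsion-free in total degree $n$, and no differential can hit it, since differentials have torsion image.

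A $\Spinc$ structure on a bundle $\nu$ is a complex line bundle $L$ together with a spin structure on $\nu-L$. So if $w_2(M)\ne0$, then $\Omega_6(B)=\Omega_6^{\Spinc}(P_{r-1})$, and we are done.

If $w_2(M)=0$, then $\Omega_6(B)=\Omega_6^{\Spin}(P_r)$. The space $\CP^\infty$ is the Thom space of its Hopf bundle, and $P_{s-1}$ is a retract of $P_s$. Hence
$$\Omega_6^{\Spin}(P_s)\cong\Omega_6^{\Spin}(P_{s-1})\oplus\Omega_4^{\Spinc}(P_{s-1}).$$
By induction it remains to consider $\Omega_6^{\Spin}(F)$, which embeds in $H_2(F;\Omega_4^{\Spin})=\bZ$.
\end{proof}

\begin{proposition}\label{prop:bordant}
The manifolds $N$ and $X$ represent the same element of $\Omega_6(B)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:torsionfree} we may work in $\Omega_6(B)\otimes\bQ\cong H_6(B;\bQ)$. There the class of a manifold $Y$ with reference map $c\colon Y\to P$ is determined by the numbers
$$\la c^*z,[Y]\ra\quad(z\in H^6(P)),\qquad\la c^*y\cup p_1(Y),[Y]\ra\quad(y\in H^2(P)).$$
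The numbers of the first kind agree for $N$ and $X$ by \eqref{eq:compatible} and Condition \ref{c4}(i). We have $p_1(X)=q_1^*p_1(M)$ and $\la p_1(M),[M]\ra=3\sign(M)$. So Condition \ref{c4}(iv) says that $\la\phi(x)\cup p_1(N),[N]\ra=\la x\cup p_1(X),[X]\ra$ for all $x\in H^2(X)$. By \eqref{eq:compatible}, the numbers of the second kind agree too.
\end{proof}

\section{The unitary group}\label{sec:unitary}

Let $\pi$ be the fundamental group of a closed oriented surface, and let $\Lambda=\bZ\pi$, with involution $\bar g=g^{-1}$ and augmentation $\varepsilon$. The right module $\Lambda^{2k}$, with basis $e_1,f_1,\dots,e_k,f_k$, carries the standard skew-hermitian form $\lambda$, where $\lambda(e_i,f_j)=\delta_{ij}$ and $\lambda(e_i,e_j)=\lambda(f_i,f_j)=0$. Its standard quadratic refinement is
$$\mu\Big(\sum e_ia_i+f_ib_i\Big)=\sum\bar a_ib_i\ \in\ Q=\Lambda/\{a+\bar a\},$$
so that $\lambda(x,x)=\mu(x)-\overline{\mu(x)}$.

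\begin{lemma}\label{lem:Q}
If $a=\bar a$, then the class of $a$ in $Q$ is $0$ or $1$, according to the parity of $\varepsilon(a)$. Hence any class $[a]\in Q$ is determined by $a-\bar a$ and the parity of $\varepsilon(a)$.
\end{lemma}

\begin{proof}
Since $\pi$ has no element of order two, $a=\bar a$ implies $a=n+b+\bar b$ with $n\in\bZ$ and $b\in\Lambda$. Moreover $2=0$ in $Q$. For the second statement, apply the first to a difference.
\end{proof}

Let $U_k$ be the group of isometries of $\lambda$; they are \emph{not} required to preserve $\mu$. Let $E$ be the span of $e_1,\dots,e_k$. Let $\sigma_i\in U_k$ send $e_i$ to $f_i$ and $f_i$ to $-e_i$, and fix the other basis vectors. Write $R_k\subseteq U_k$ for the subgroup generated by the $\sigma_i$ and the isometries preserving $E$. Stabilization $A\mapsto A\oplus1$ gives groups $R=\bigcup R_k$ and $U=\bigcup U_k$. Let $U^{\mu}\subseteq U$ be the subgroup preserving $\mu$.

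We need four classical results.
\begin{enumerate}
\item[(a)] The group $\Sp_{2k}(\bZ)$ is generated by the $\sigma_i$ and its elements preserving $E$. This is an application of the Euclidean algorithm \cite{HR}.
\item[(b)] $\Wh(\pi)=0$ \cite{waldhausen}. Consequently Wall's group $L_7(\Lambda)$ is the quotient of $U^\mu$ by the subgroup generated by $\sigma_1$ and the elements of $U^\mu$ preserving $E$ \cite[Chapter 6]{wall-book}.
\item[(c)] Let $\Theta$ be the rank two quadratic form over $\bZ$ with Arf invariant one, and identify $\Theta\oplus-\Theta$ with $(\bZ^4,\lambda,\mu)$. Then $L_7(\bZ[t,t^{-1}])\cong L_6(\bZ)=\bZ/2$ is generated by the automorphism $1\oplus t$ of $(\Theta\oplus-\Theta)\otimes\bZ[t,t^{-1}]$ \cite{shaneson,ranicki-laurent}. The corresponding formation consists of the diagonal and its image under $1\oplus t$.
\item[(d)] The group $L_7(\Lambda)$ is generated by the images of $L_7(\bZ[t,t^{-1}])$ under the maps $t\mapsto g$, for $g\in\pi$. This is Cappell's calculation $L_7(\Lambda)\cong H_1(\pi;L_6(\bZ))$ \cite[Theorem 18]{cappell}.
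\end{enumerate}

\begin{proposition}\label{prop:generate}
$U=R$.
\end{proposition}

\begin{proof}
By (a), $R$ contains the integral symplectic matrices. If we forget $\mu$, then $\Theta$ and $-\Theta$ are both standard symplectic planes. Thus $1\oplus g$ is conjugate under $\Sp_4(\bZ)$ to the isometry which fixes $e_1,f_1$ and sends $e_2,f_2$ to $e_2g,f_2g$. That isometry preserves $E$, so $1\oplus g\in R$. Now (b), (c) and (d) give $U^\mu\subseteq R$.

Let $A\in U_k$. Augmenting its entries gives $\varepsilon(A)\in\Sp_{2k}(\bZ)\subseteq R$, and $A'=\varepsilon(A)^{-1}A$ has augmentation the identity matrix. For every $x$, the classes $\mu(A'x)$ and $\mu(x)$ therefore have augmentations of the same parity. They also have the same image $\lambda(x,x)$ under $a\mapsto a-\bar a$. By Lemma \ref{lem:Q} they are equal. So $A'\in U^\mu\subseteq R$, and $A\in R$.
\end{proof}

By a \emph{Lagrangian} we mean a submodule $AE$ with $A\in U_k$. A \emph{chain} is a sequence of Lagrangians $L_0,\dots,L_n$, with $n\ge1$, such that $L_{j-1}\oplus L_j=\Lambda^{2k}$ for each $j$.

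\begin{lemma}\label{lem:chain}
If $A\in R_k$, there is a chain from $E$ to $AE$.
\end{lemma}

\begin{proof}
Chains can be reversed, concatenated, and translated by $U_k$, so it suffices to treat the generators of $R_k$. If $AE=E$, use $E$, $\la f_1,\dots,f_k\ra$, $E$. If $A=\sigma_i$, the Lagrangian spanned by $e_i+f_i$ and the $f_j$ with $j\ne i$ is complementary to both $E$ and $\sigma_iE$.
\end{proof}

\section{The proof of Theorem B}

Put $\pi=\pi_1(W)$. For a closed oriented $6$-manifold $Z$ with fundamental group $\pi$, we also write $\lambda$ for the $\Lambda$-valued intersection form on $H_3(\widetilde Z)$.

\begin{lemma}\label{lem:embed}
Classes $y_1,\dots,y_k\in H_3(\widetilde Z)$ with $\lambda(y_i,y_j)=0$ for all $i,j$ are represented by disjoint embeddings of $S^3\times D^3$ in $Z$.
\end{lemma}

\begin{proof}
Since $\widetilde Z$ is simply connected, the Hurewicz map onto $H_3(\widetilde Z)$ is surjective. So the $y_i$ are represented by generically immersed spheres. Their normal bundles are trivial because $\pi_2(SO(3))=0$. Their self-intersection numbers $\mu_i\in Q$ satisfy $\mu_i-\bar\mu_i=\lambda(y_i,y_i)=0$ \cite[Theorem 5.2]{wall-book}. By Lemma \ref{lem:Q}, each $\mu_i$ is $0$ or $1$. In the second case we add a local double point, which makes $\mu_i=0$ without changing $y_i$. All intersection and self-intersection numbers now vanish, and the Whitney trick makes the spheres embedded and disjoint. Their normal bundles are again trivial.
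\end{proof}

\begin{proof}[Proof of Theorem B]
The pairs $(W,N)$ and $(W,X)$ are $2$-connected. Trading handles from both ends, as in the proof of the $s$-cobordism theorem (see \cite{wall-conn}), we obtain $W$ from $N\times I$ by attaching $k$ handles of index $3$ and then $l$ handles of index $4$. Let $Z$ be the level between them.

The attaching spheres of the $3$-handles are null-homotopic in $W$, hence in $N$ by (ii). By general position they form a trivial link, and their framings are standard because $\pi_2(SO(4))=0$. The same argument applies from the other end. Thus
$$N\,\#\,k(S^3\times S^3)\;\cong\;Z\;\cong\;X\,\#\,l(S^3\times S^3),$$
and $k=l$ since $\chi(N)=\chi(X)$.

As $H_3(\widetilde X)=0$, the right-hand decomposition identifies $(H_3(\widetilde Z),\lambda)$ with the standard form on $\Lambda^{2k}$, where the $e_i$ are the attaching spheres of the $4$-handles. The left-hand decomposition gives classes $e_i',f_i'$ with the same intersection numbers, where the $e_i'$ are the belt spheres of the $3$-handles. The endomorphism $A$ sending $e_i,f_i$ to $e_i',f_i'$ preserves the nonsingular form $\lambda$, so it has a left inverse. By Kaplansky's theorem, a left invertible square matrix over an integral group ring is invertible \cite{montgomery}. Hence $A\in U_k$.

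Introducing a cancelling pair of $3$- and $4$-handles replaces $k$ by $k+1$ and $A$ by $(A\oplus1)\sigma_{k+1}$. By Proposition \ref{prop:generate} we may therefore assume $A\in R_k$. Lemma \ref{lem:chain} then provides a chain
$$E=L_0,\ L_1,\ \dots,\ L_n=AE .$$

For each $j$ we choose a bordism $T_j$ from $Z$ to a manifold $Y_j$, obtained from $Z\times I$ by attaching $4$-handles along a basis of $L_j$, and an extension $c_j\colon T_j\to P$ of $c|_Z$. For $j=0$ and $j=n$ we take the two halves of $W$ and the restrictions of $c$, so that $Y_0=X$ and $Y_n=N$. For $0<j<n$ the attaching maps exist by Lemma \ref{lem:embed}, and $c_j$ exists because $\pi_3(P)=0$.

Consider the oriented bordism $V_j=(-T_{j-1})\cup_ZT_j$. It is built on $Y_{j-1}$ from $k$ handles of index $3$ and $k$ handles of index $4$, so both ends have the same fundamental group as $V_j$. The only differential in its relative handle complex over $\Lambda$ is the matrix of $\lambda$ between the chosen bases of $L_{j-1}$ and $L_j$. This matrix is invertible, since the two Lagrangians are complementary and $\lambda$ is nonsingular. Thus $V_j$ is an $h$-cobordism, and it is a product because $\Wh(\pi)=0$.

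The maps $c_{j-1}$ and $c_j$ agree on $Z$ and define a map $V_j\to P$. The product structure therefore gives an orientation-preserving diffeomorphism $Y_j\to Y_{j-1}$ commuting up to homotopy with the maps to $P$. The composite of these $n$ diffeomorphisms is the required $f$.
\end{proof}

\section{The proof of Theorem A}

We return to the notation of Section \ref{sec:smoothings}. By Proposition \ref{prop:bordant} there is a $B$-bordism $W$ from $N$ to $X$. Since $B$ has finite skeleta, surgery below the middle dimension in the interior of $W$ makes $W\to B$ a $3$-equivalence \cite[Corollary 1]{kreck}. Its first component $c\colon W\to P$ is then an isomorphism on $\pi_1$ and $\pi_2$. By Lemma \ref{lem:connected}, so are the inclusions of $N$ and $X$ in $W$. The existence of $\phi$ gives $\chi(N)=\chi(X)$. Also $H_3(\widetilde X)=H_3(M)=0$ and $\pi_3(P)=0$. Theorem B now yields an orientation-preserving diffeomorphism $f\colon N\to X$ with $c_X\circ f\simeq c_N$.

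In particular $q_2\circ f\simeq u$. After an isotopy, $f$ preserves base points and $f_\#$ differs from $\alpha$ by an inner automorphism. A further isotopy, dragging the base point around a loop, makes $f_\#=\alpha$.

By \eqref{eq:compatible}, the maps $f^*$ and $\phi$ agree on the image of $c_X^*$, which contains $H^i(X)$ for $i\le3$. For $x\in H^i(X)$ with $i\ge4$ and $y\in H^{6-i}(X)$, we therefore have
$$\la f^*x\cup\phi(y),[N]\ra=\la f^*(x\cup y),[N]\ra=\la x\cup y,[X]\ra=\la\phi(x)\cup\phi(y),[N]\ra .$$
Since $H^*(N)$ is torsion-free, Poincar\'e duality gives $f^*x=\phi(x)$. Hence $f^*=\phi$, and Theorem A is proved. \qed

\begin{remark}\label{rem:sphere}
If $F=S^2$, then $N$ is simply connected, and $u$ should be read as a map to $\CP^\infty$ classifying $\phi(q_2^*[F])$. The proof applies after replacing the factor $F$ of $P$ by $\CP^\infty$. Lemma \ref{lem:connected} is then the Hurewicz theorem, the induction in Lemma \ref{lem:torsionfree} ends with $\Omega_6^{\Spin}=0$, and Proposition \ref{prop:generate} reduces to statement (a).
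\end{remark}

\end{document}
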